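# Special quadratic birational transformations whose base locus has dimension four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Staglianò classified the special quadratic birational transformations of projective space whose base locus has dimension at most three, and obtained partial results in dimension four. We complete the classification in dimension four: there are exactly fourteen types. In particular, $\mathbb P^{10}$ has no special quadratic Cremona transformation. We also classify the smooth fourfolds with one apparent double point that are cut out by quadrics.

## 1. Introduction

We work over $\mathbb C$. Following [S1, §1], a birational map $\varphi:\mathbb P^n\dashrightarrow Z\subseteq\mathbb P^{n+a}$ defined by quadrics is *special of type $(2,d)$* if:

- its base scheme $X$ is smooth and connected;
- $Z$ is nondegenerate, linearly normal and locally factorial;
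- $\varphi^{-1}$ is given by forms of degree $d$ on $\mathbb P^{n+a}$ that cut out on $Z$ its base locus $B$, and $B\not\subseteq\operatorname{Sing}Z$.

Write $\lambda$ and $g$ for the degree and sectional genus of $X$, and put $\Delta=\deg Z$.

### Known results

The general theory is due to Crauder–Katz [CK] and Ein–Shepherd-Barron [ES]. The case $\dim X\le3$ was classified in [S1, Theorem 7.1], and the missing examples were constructed in [S2]. The paper [S3] treats maps of higher degree, again with $\dim X\le3$. For smooth $Z$, Fu–Hwang [FH] classified type $(2,1)$. Alzati–Sierra [AS] and Li [Li] classified type $(2,2)$ for several classes of smooth targets.

For $\dim X=4$, the best general result I know is [S1, §8]. It shows that $n\le10$ and settles $n<10$. For $n=10$ two problems remain.

- If $d=1$, then $X\subset\mathbb P^9$ has *one apparent double point*: a general point of $\mathbb P^9$ lies on exactly one secant line. Smooth varieties with this property were classified up to dimension three in [CMR].
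- If $d\ge2$, then [S1, Proposition 8.2] lists candidates for $a\ge4$ and numerical ranges for $1\le a\le3$. In the Cremona case $a=0$ it gives only $\lambda\ge15$.

### New results

In the table, $S=S(1,1,1,1,2)\subset\mathbb P^{10}$ is the five-dimensional rational normal scroll, with hyperplane class $H$ and fibre $F$. The letter $\mathcal E_0$ denotes a vector bundle on $\mathbb P^2$ with a resolution
$$0\to\mathcal O^{4}\to\mathcal O(1)^{3}\oplus T_{\mathbb P^2}(-1)^{2}\to\mathcal E_0\to0.\tag{1.1}$$

**Theorem 1.** *Every special quadratic birational transformation with four-dimensional base locus belongs to one of the following rows. Every row occurs.*

| row | $n$ | $X$ | $\lambda$ | $g$ | $a$ | $d$ | $\Delta$ |
|---|---|---|---|---|---|---|---|
| 1 | 6 | $Q^4\subset\mathbb P^5$ | 2 | 0 | 1 | 1 | 2 |
| 2 | 8 | $\mathbb P^1\times\mathbb P^3$ | 4 | 0 | 6 | 1 | 14 |
| 3 | 8 | $\mathbb G(1,4)\cap\mathbb P^7$ | 5 | 1 | 5 | 1 | 12 |
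| 4 | 8 | $\mathbb P^2\times\mathbb P^2$ | 6 | 1 | 0 | 2 | 1 |
| 5 | 9 | hyperplane section of $\mathbb P^1\times\mathbb P^4$ | 5 | 0 | 10 | 1 | 42 |
| 6 | 10 | rational normal scroll in $\mathbb P^9$ | 6 | 0 | 15 | 1 | 132 |
| 7 | 10 | $\mathbb P^1\times Q^3$ | 8 | 2 | 13 | 1 | 112 |
| 8 | 10 | divisor of type $(1,2)$ in $\mathbb P^1\times\mathbb P^4$ | 9 | 3 | 12 | 1 | 98 |
| 9 | 10 | linear section of the spinor variety $\mathbb S^{10}\subset\mathbb P^{15}$ | 12 | 7 | 10 | 1 | 78 |
| 10 | 10 | rational normal scroll in $\mathbb P^{10}$ | 7 | 0 | 10 | 2 | 42 |
| 11 | 10 | divisor of class $2H-2F$ on $S$ | 10 | 3 | 7 | 2 | 28 |
| 12 | 10 | divisor of class $2H-F$ on $S$ | 11 | 4 | 6 | 3 | 14 |
| 13 | 10 | $\mathbb P_{\mathbb P^2}(\mathcal E_0)$ | 13 | 6 | 4 | 2 | 16 |
| 14 | 10 | $\mathbb G(1,5)\cap\mathbb P^{10}$ | 14 | 8 | 4 | 2 | 16 |

Rows 1–5 are [S1, Proposition 8.1 and Example 8.5]. That example also gives birational maps for rows 6, 10, 11, 12 and 14. The main new assertion is that the list is complete. We also construct row 13 and check all conditions on $Z$ for rows 6–14.

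**Corollary 2.** *There is no special quadratic Cremona transformation of $\mathbb P^{10}$. The only special quadratic Cremona transformation with four-dimensional base locus is the one based on $\mathbb P^2\times\mathbb P^2\subset\mathbb P^8$.*

**Theorem 3.** *Let $X\subset\mathbb P^9$ be a smooth connected fourfold with one apparent double point, cut out scheme-theoretically by quadrics. Then $X$ belongs to one of the four known families in rows 6–9.*

### Method

A Hodge-theoretic argument gives $\chi(\mathcal O_X)\in\{0,1\}$. Projection from a tangent space then restricts the Hilbert polynomial. A single identity among Chern numbers eliminates the cases that classifications of varieties of small degree do not reach.

The use of Segre classes comes from [CK], and their combination with the double point formula and adjunction theory from [S1]. Counting lines to compute the degree of a tangential projection is an idea used for threefolds in [CMR] and [MR]. No computer calculation is needed.

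## 2. The setting

From now on $n=10$. Let $\pi:Y\to\mathbb P^{10}$ be the blow-up of $X$, with exceptional divisor $E$. Let $H$ be the hyperplane class and put $L=2H-E$. Then $-K_Y=H+5L$ is ample. In §§2–7 we assume only the following.

> **(H)** $X\subset\mathbb P^{10}$ is a smooth connected fourfold cut out scheme-theoretically by quadrics, which define a map birational onto its image. Let $\pi':Y\to Z$ be the induced morphism to the normalization of the image. Its exceptional locus is a prime divisor $\Sigma\sim dL-H$. Over an open set $Z^\circ$ meeting $B=\pi'(\Sigma)$, it is the blow-up of a smooth variety along a smooth subvariety of codimension two.

Special transformations satisfy (H) by [S1, §1], which follows [ES]. Put $\Delta=L^{10}$ and $11+a=h^0(L)$. We shall show that (H) forces one of rows 6–14.

A general fibre $\ell$ of $\Sigma\to B$ has $L\ell=0$ and $\Sigma\ell=-1$. Hence $H\ell=1$ and $E\ell=2$, so $\ell$ is the strict transform of a secant line. This gives a generically injective map from $B$ to the Hilbert square $X^{[2]}$. Both have dimension $8$, so **$B$ is birational to $X^{[2]}$**. Every secant line not contained in $X$ is contracted. Thus $\operatorname{Sec}X=\pi(\Sigma)$ is a hypersurface of degree $2d-1$, and its general point lies on exactly one secant line.

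Since $K_Y=\Sigma-(d+5)L$, Kawamata–Viehweg vanishing shows that
$$P_Z(t):=\chi(K_Y+(t+d+5)L)=h^0(\mathcal O_Z(t))\qquad(t\ge-d-4).$$
This polynomial vanishes at $-1,\dots,-d-4$ and equals $1$ at $0$ and at $-d-5$. It has $P_Z(1)=11+a$ and leading coefficient $\Delta/10!$. Therefore $d\le6$, and
$$d=6\Rightarrow(a,\Delta)=(0,1),\qquad d=5\Rightarrow(a,\Delta)=(1,2),\qquad d=4\Rightarrow\Delta=a+2.\tag{2.1}$$
If $a=0$, then $Z=\mathbb P^{10}$ and so $d=6$.

Put $\varepsilon=P_Z(1-d)$ and $\theta=P_Z(2-d)$. Explicitly,
$$(\varepsilon,\theta)=(1,11+a)\ \text{ if }d=1,\qquad(0,1)\ \text{ if }d=2,\qquad(0,0)\ \text{ if }d\ge3.$$
The divisors $H-E=K_Y+6L$, $L$ and $3H-2E=K_Y+7L$ have no higher cohomology. So $X$ is linearly normal, and
$$\chi(\mathcal I_X(1))=\varepsilon,\qquad\chi(\mathcal I_X(2))=11+a,\qquad\chi(\mathcal I_X^2(3))=\theta.\tag{2.2}$$

Write $K=K_X$ and $G=K+2H$. We use three published results.

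**Adjunction** ([I], [F], [BS, Chapters 7 and 11]). Let $H$ be very ample on a smooth fourfold $X$. Then $K+3H$ fails to be big exactly when $(X,H)$ is one of the following:

- $\mathbb P^4$ or a quadric;
- a scroll over a curve;
- a del Pezzo fourfold, which has degree at most $6$;
- a quadric fibration over a curve;
- a $\mathbb P^2$-bundle $\mathbb P_T(\mathcal E)$ over a smooth surface, with $K_T+\det\mathcal E$ ample.

Otherwise there is a *reduction* $(X',H')$. This means that $X$ is the blow-up of a smooth $X'$ at $m\ge0$ distinct points, with exceptional divisors $\Pi_i$, and $H=H'-\sum\Pi_i$ with $H'$ ample. Moreover $K_{X'}+2H'$ is nef unless $(X',H')=(\mathbb P^4,\mathcal O(2))$.

**Mukai fourfolds** ([Mu], [W]). Suppose $K=-2H$ and $H^4\in\{12,14\}$. Then $X$ is a linear section of $\mathbb S^{10}$ or of $\mathbb G(1,5)$, or the product of $\mathbb P^1$ with a cubic threefold, or a double cover of $\mathbb P^2\times\mathbb P^2$ branched in bidegree $(2,2)$.

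**Contractions** ([An], [AW, §4]). Near a one-dimensional fibre, a birational Mori contraction of a smooth variety is the blow-up of a smooth variety along a smooth subvariety of codimension two.

## 3. Holomorphic forms

**Proposition 3.1.** *The space $A=\bigoplus_{i>0}H^{i,0}(X)$ is zero or is spanned by one form of odd degree. Thus $\chi(\mathcal O_X)=1-\eta$, where $\eta=\dim A\in\{0,1\}$.*

*Proof.* Put $U=B\cap Z^\circ$. Choose resolutions $\widetilde B\to B$ and $\widetilde\Sigma\to\Sigma$ that are isomorphisms over $U$ and give morphisms $q:\widetilde\Sigma\to\widetilde B$ and $j:\widetilde\Sigma\to Y$. For $\alpha\in H^{i,0}(\widetilde B)$ we have
$$j_*q^*\alpha\in H^{i+1,1}(Y),\qquad\alpha':=q_*j^*j_*q^*\alpha\in H^{i,0}(\widetilde B).$$

Over $U$, the map $q$ is a $\mathbb P^1$-bundle, and $j$ embeds it as a divisor whose normal bundle has degree $-1$ on the fibres. Pull-backs and proper Gysin maps commute with restriction to open sets. Hence $\alpha'+\alpha$ vanishes in $H^i(U,\mathbb C)$.

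A nonzero holomorphic form on a smooth projective variety has nonzero class on every dense Zariski open set. So $\alpha'=-\alpha$, and $j_*q^*$ is injective. By the blow-up formula,
$$h^{i,0}(\widetilde B)\le h^{i+1,1}(Y)=h^{i,0}(X)\qquad(i>0).$$

On the other hand, $\widetilde B$ is birational to $X^{[2]}$. Its holomorphic forms are the invariant forms on $X\times X$, so those of positive degree form $A\oplus\operatorname{Sym}^2A$, with the symmetric square taken in the graded sense. Therefore $\operatorname{Sym}^2A=0$, which is the assertion. ∎

## 4. Tangential projection

Fix a general point $x\in X$.

**Lemma 4.1.** *Projection from the embedded tangent space $T_xX$ maps $X$ birationally onto a hypersurface $W\subset\mathbb P^5$ of degree $d_0\le d$. In particular, if $d=1$ then $X$ is rational and $\eta=0$.*

*Proof.* Identify the target with $\pi^{-1}(x)$. A general $y\in X$ is sent to the point where the strict transform of the line $\overline{xy}$ meets $\pi^{-1}(x)$. This point determines the fibre of $\Sigma\to B$ through it, and hence determines $y$. So the projection is birational onto a component of $\Sigma\cap\pi^{-1}(x)$, which is a hypersurface of degree $d$. ∎

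Every line $l\subset X$ through $x$ is free. So the scheme of lines through $x$ is smooth, of dimension $-Kl-2$ at $l$.

**Lemma 4.2.** *Suppose that only finitely many lines of $X$ pass through $x$, say $k\ge0$. Put $p=h^0(G)$. Then:*

1. $\lambda=16+d_0-k$;
2. *the number $g_0=g-12+k$ satisfies $0\le g_0\le\binom{d_0-1}{2}$;*
3. *$p\ge1$, with $p=1$ if $d_0\le3$ and $p\le2$ if $d_0=4$.*

*Proof.* Take affine coordinates $(t,\nu)\in\mathbb C^4\times\mathbb C^6$ centred at $x$, with $T_xX=\{\nu=0\}$. Among the quadrics through $X$ there are six of the form
$$\nu_i-q_i(t)-(\text{a quadratic form in the ideal }(\nu)).$$
The other generators can be chosen without linear part, and then they vanish on $T_xX$. So $X\cap T_xX$ is the cone $\{q_1=\dots=q_6=0\}$ over the scheme of lines through $x$. That scheme consists of $k$ reduced points. By Nakayama's lemma, $(\nu)\mathcal O_{X,x}=(q_1,\dots,q_6)\mathcal O_{X,x}$.

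Blow up $x$, with exceptional divisor $E_x$. By the preceding paragraph, the projection is given by a subsystem of $|H-2E_x|$ whose base scheme is the reduced disjoint union of the strict transforms of the $k$ lines. Each line has trivial normal bundle in $X$, so its strict transform has normal bundle $\mathcal O(-1)^3$.

Blow up these curves, with total exceptional divisor $F$. We obtain a birational morphism $f:\widetilde X\to W$ with
$$h:=f^*\mathcal O(1)=H-2E_x-F,\qquad K_{\widetilde X}=K+3E_x+2F.$$
The nonzero intersection numbers involving $E_x$ or $F$ are
$$E_x^4=-1,\qquad HF^3=E_xF^3=k,\qquad KF^3=-2k,\qquad F^4=-3k.$$
They give
$$d_0=h^4=\lambda-16+k,\qquad(K_{\widetilde X}+3h)h^3=2g-26+2k=2g_0-2.$$
So $g_0$ is the geometric genus of a general plane section of $W$. This proves (1) and (2).

Finally, $K_{\widetilde X}+2h=G-E_x$ has no higher cohomology. Hence $p=1+h^0(K_{\widetilde X}+2h)$. Now (3) follows from $f_*\omega_{\widetilde X}\subseteq\omega_W=\mathcal O_W(d_0-6)$. ∎

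**Lemma 4.3.** *In all cases $h^0(K+H)=0$.*

*Proof.* If a line passes through $x$, then $K+H$ is negative on a covering family of lines. Otherwise $k=0$ above, so $K_{\widetilde X}+h=K+H+E_x$ and $E_xh^3=8$. Since $d_0\le6$,
$$(K+H)h^3=2g_0-2-2d_0-8\le d_0(d_0-5)-8<0.$$
As $h$ is nef, $K+H$ is not effective. ∎

## 5. A numerical identity

Put $c_i=c_i(T_X)$ and $\gamma_i=c_iH^{4-i}$, and set
$$u=GH^3,\quad v=G^2H^2,\quad w=G^3H,\quad z=G^4,\quad p=h^0(G),\quad\mu=\chi(2G-H).$$

Let $P(t)=\chi(\mathcal O_X(t))$. By (2.2), Proposition 3.1, Lemma 4.3, Kodaira vanishing and Serre duality, its values at $t=2,1,0,-1,-2$ are
$$55-a,\qquad11-\varepsilon,\qquad1-\eta,\qquad0,\qquad p.$$
Riemann–Roch reads
$$P(t)=\tfrac{\lambda}{24}t^4+\tfrac{\gamma_1}{12}t^3+\tfrac{c_1^2H^2+\gamma_2}{24}t^2+\tfrac{c_1c_2H}{24}t+1-\eta.$$
Using $\gamma_1=2\lambda-u$ and $2g-2=\lambda+u$, we get
$$\begin{aligned}\lambda&=17-a+p+4\varepsilon-6\eta,\\u&=1-a+3p+6\varepsilon-12\eta,\\g&=10-a+2p+5\varepsilon-9\eta,\end{aligned}\tag{5.1}$$
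and
$$c_1^2H^2+\gamma_2=108-\lambda-12\varepsilon+24\eta,\qquad c_1c_2H=132-2\gamma_1-12\varepsilon.\tag{5.2}$$

Let $\delta_j=L^jH^{10-j}$, and write $c(T_X)(1+H)^{-11}=\sum s_i$. The intersection formula for a blow-up is
$$\delta_j=2^j-\sum_i\binom{j}{6+i}2^{j-6-i}s_iH^{4-i}.$$
It gives
$$\begin{aligned}\delta_8&=256-2\lambda-5\gamma_1-\gamma_2,\\\delta_9&=512+10\lambda-12\gamma_1-7\gamma_2-\gamma_3,\\\delta_{10}&=1024+39\lambda-14\gamma_1-26\gamma_2-9\gamma_3-\gamma_4.\end{aligned}\tag{5.3}$$
Under (H) we have $\Sigma L^9=0$ and $\Sigma^2L^8=-\deg B$. Therefore
$$\delta_{10}=\Delta,\qquad\delta_9=d\Delta,\qquad\delta_8<d^2\Delta.\tag{5.4}$$

The conormal and Euler sequences give $\chi(\mathcal I_X^2(3))=286-11P(2)+\chi(\Omega_X(3))$. Hence $\chi(\Omega_X(3))=319-11a+\theta$. By Riemann–Roch,
$$\chi(\Omega_X(t))=\frac{\lambda t^4+\gamma_1t^3+(c_1^2H^2-2\gamma_2)t^2}{6}+\frac{c_1c_2H-6\gamma_3}{12}t+4(1-\eta)-\frac{c_1c_3+2\gamma_4}{12}.$$
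Setting $t=3$ and using (5.2), we find
$$c_1c_3=144\lambda+48\gamma_1-54\gamma_2-18\gamma_3-2\gamma_4+132a-12\theta-1440-252\varepsilon+384\eta.\tag{5.5}$$

**Proposition 5.1.** *We have $11v-7w-10z+52\mu=R$, where*
$$R:=4d-2+(3d+4)\Delta-\lambda^2+165-45a+65p-20\theta+236\varepsilon-198\eta.$$

*Proof.* Since $\chi(G-H)=P(-1)=0$, Riemann–Roch for $\chi(2G-H)-\chi(G-H)$ gives
$$c_2G^2=12\mu+2v-2w-2z.$$
Substitute $c_1=2H-G$. This equation and (5.2)–(5.5) give successively
$$\begin{aligned}
\gamma_2&=108-5\lambda+4u-v-12\varepsilon+24\eta,\\
c_1c_2H&=132-4\lambda+2u-12\varepsilon,\\
c_1^2c_2&=96+4\lambda-8u+6v-2w-2z+12\mu-96\eta,\\
\gamma_3&=-244+21\lambda-16u+7v-d\Delta+84\varepsilon-168\eta,\\
\gamma_4&=412-48\lambda+54u-37v+(9d-1)\Delta-444\varepsilon+888\eta,\\
c_1c_3&=-3704+228\lambda-84u+2v+2\Delta+132a-12\theta-228\varepsilon+336\eta.
\end{aligned}$$

A general projection of $X$ to $\mathbb P^8$ has $2d-1$ double points. The double point formula (compare [S1, Proposition 2.4]) says
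$$4d-2=\lambda^2-\int_X(1+H)^9c(T_X)^{-1}.$$
Eliminate $c_2^2$ with the Todd formula $720(1-\eta)=-c_1^4+4c_1^2c_2+3c_2^2+c_1c_3-c_4$. This gives
$$\begin{aligned}12d-6={}&3\lambda^2-378\lambda+252\gamma_1-108(c_1^2H^2-\gamma_2)+27c_1^3H-54c_1c_2H+27\gamma_3\\&-4c_1^4+13c_1^2c_2-5c_1c_3+2\gamma_4-720(1-\eta).\end{aligned}$$
Insert the six expressions above and divide by $3$:
$$\begin{aligned}4d-2={}&\lambda^2-365\lambda+100u+11v-7w-10z+52\mu\\&-(3d+4)\Delta-220a+20\theta+5940+624\varepsilon-792\eta.\end{aligned}$$
Finally, substitute (5.1) into $-365\lambda+100u$. ∎

As a check, the scroll in row 10 has $(v,w,z,\mu)=(8,4,-48,-9)$, and both sides equal $72$.

## 6. Finitely many lines through a general point

**Proposition 6.1.** *If only finitely many lines pass through $x$, then $X$ is as in row 9 or row 14.*

*Proof.* By Lemma 4.2, $G$ is effective. So $u\ge0$, the reduction $(X',H')$ exists, and $G'=K_{X'}+2H'$ is nef. By the base-point-free theorem, $G'$ is the pull-back of an ample line bundle under a morphism with connected fibres.

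We have $G=G'+\sum\Pi_i$. The numbers $G'^iH'^{4-i}$ are therefore
$$(\lambda',u',v',w',z')=(\lambda+m,\ u-m,\ v+m,\ w-m,\ z+m).$$
They are nonnegative, and if one vanishes then so do all later ones. They satisfy the Hodge inequalities [La, §1.6]
$$\lambda'v'\le u'^2,\qquad u'w'\le v'^2,\qquad v'z'\le w'^2.\tag{6.1}$$
In particular, the sequence is nonincreasing when $u\le\lambda$.

Since $2G-H=2G'-H'+3\sum\Pi_i$, we have $\mu=\chi(X',2G'-H')$. As $2G'-H'=K_{X'}+(G'+H')$, Kodaira vanishing gives $\mu=h^0(2G'-H')\ge0$. If $z'=0$, then $G'$ is not big, so $\mu=0$. Proposition 5.1 becomes
$$11v'-7w'-10z'+52\mu=R+8m.\tag{6.2}$$

Suppose $k\ge1$. A line $l$ through $x$ has $Gl=0$, so $G'l=\Pi_il=0$. Thus $z'=0$, and curves of $H'$-degree one pass through every point of $X'$. The strict transform of such a curve through a blown-up point would have $H$-degree at most $0$. Hence
$$k\ge1\ \Longrightarrow\ m=z=\mu=0\ \text{ and }\ 11v-7w=R.\tag{6.3}$$

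Lemma 4.2 and (5.1) also give
$$k=d_0-1+a-p-4\varepsilon+6\eta,\qquad g_0=d_0-3+p+\varepsilon-3\eta.\tag{6.4}$$

**Case 1: $\eta=1$.** Here $\varepsilon=0$, and $u=3p-11-a\ge0$ forces $p\ge4$. So $d_0\ge5$ by Lemma 4.2. The bound on $g_0$ gives $p\le7$ if $d_0=5$, and $p\le10$ if $d_0=6$. In both cases $k\ge1$ and $u\le\lambda$, so (6.3) gives $R\le11u$. But by (2.1),
$$R-11u=\begin{cases}10+12p-p^2&(d=5),\\11+10p-p^2&(d=6).\end{cases}$$
Both expressions are positive for $4\le p\le10$, a contradiction.

**Case 2: $\eta=0$ and $p=1$.** We first show that $v'=0$. If $\varepsilon=0$, then $u=4-a\le4$ and $\lambda=14+u$. So $u^2<\lambda$, and $v'=0$ by (6.1).

If $\varepsilon=1$, then $d_0=1$ and
$$\lambda=17-k,\qquad a=5+k,\qquad u=5-k,\qquad R=7\Delta-366-31k-k^2.$$
If $v'>0$, then (6.1) forces $m=0$, $k\le1$ and $(v',w',z')=(1,0,0)$. Now (6.2) gives $7\Delta=377$ or $7\Delta=409$, which is impossible.

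So $v'=0$. If $u'>0$, then $G'$ is the pull-back of an ample line bundle on a curve. The curve is $\mathbb P^1$ because $\eta=0$, and so $p\ge2$, a contradiction. Hence $u'=0$, $m=u$ and $R+8m=0$.

Suppose $k=0$. If $\varepsilon=1$, then $m=5$ and $7\Delta=326$, which is impossible. If $\varepsilon=0$, then (6.4) gives $a=2-d_0=-g_0$, so $a=0$. Then $d=6$, $m=4$ and $R+8m=-18$, again a contradiction.

Thus $k\ge1$ and $u=m=0$. The effective divisor $G$ is trivial, and $\lambda=14-2\varepsilon$. We apply the classification of Mukai fourfolds.

- The product of $\mathbb P^1$ with a cubic threefold is not cut out by quadrics.
- The double cover of $\mathbb P^2\times\mathbb P^2$ lies in the cone over $\mathbb P^2\times\mathbb P^2$ in $\mathbb P^9$. Its secant variety lies in the cone over the determinantal cubic, which has dimension $8$.

Only rows 9 and 14 remain.

**Case 3: $\eta=0$, $p\ge2$ and $d\le4$.** Lemma 4.2 gives $d=d_0=4$ and $p=2$. Then
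$$\lambda=19-a,\qquad u=7-a,\qquad k=a+1,\qquad R=-(a-4)(a-5)\le0.$$
By (6.3), $R=11v-7w\ge4v$. So $v=0$, $a\in\{4,5\}$ and $u\in\{3,2\}$.

Thus $G$ defines a fibration over a curve whose general fibre is an embedded del Pezzo threefold of degree at most $3$. Such a fibre is a cubic hypersurface in a $\mathbb P^4$. This is impossible because $X$ is cut out by quadrics.

**Case 4: $\eta=0$, $p\ge2$ and $d\in\{5,6\}$.** Here $d_0\ge4$ and
$$(\lambda,u,R)=\begin{cases}(16+p,\ 3p,\ -80+33p-p^2)&(d=5),\\(17+p,\ 3p+1,\ -80+31p-p^2)&(d=6).\end{cases}$$
The bound on $g_0$ gives $p\le2$ if $d_0=4$, and $p\le4$ if $d_0=5$. If $d_0=6$, then $k=5-p$.

*Suppose $k\ge1$.* Then $p\le4$. For $p=2$ we have $R<0$, contrary to $R=11v-7w\ge0$. For $p=3,4$, solve $11v-7w=R$ subject to $0\le v\le u^2/\lambda$:

| $(\lambda,u,R)$ | integer solutions $(v,w)$ |
|---|---|
| $(19,9,10)$ | none |
| $(20,12,36)$ | $(2,-2)$ |
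| $(20,10,4)$ | $(1,1)$ |
| $(21,13,28)$ | $(0,-4)$, $(7,7)$ |

Every solution violates $0\le w\le v^2/u$.

*Suppose $k=0$.* By (6.4) and the bounds on $p$, we have $d=6$ and $(d_0,p)=(5,4)$ or $(6,5)$. So $(\lambda,u,R)$ is $(21,13,28)$ or $(22,16,50)$.

Assume first that $z'=0$. Then $G'$ defines a fibration whose general fibre has canonical class $-2H'$. A fibre of dimension one or two would be a line or a quadric surface, contrary to $k=0$. Hence $v'=w'=\mu=0$, which contradicts $R+8m>0$.

So $z'\ge1$. By (6.1), $21\le\lambda'\le v'^3/w'^2\le w'^4$. Thus $w'\ge3$, $v'\ge6$ and $u'^2\ge6\lambda'$. This leaves six possibilities:

| $(\lambda',u')$ | $(21,13)$ | $(22,12)$ | $(22,16)$ | $(23,15)$ | $(24,14)$ | $(25,13)$ |
|---|---|---|---|---|---|---|
| $R+8m$ | 28 | 36 | 50 | 58 | 66 | 74 |
| upper bound for $v'$ | 8 | 6 | 11 | 9 | 8 | 6 |

The next table lists all values of $11v'-7w'-10z'$ that (6.1) allows in these cases. The entries in each cell correspond to $z'=1,2,\dots$

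| | $w'=3$ | $w'=4$ | $w'=5$ | $w'=6$ | $w'=7$ |
|---|---|---|---|---|---|
| $v'=6$ | 35 | | | | |
| $v'=7$ | 46 | | | | |
| $v'=8$ | 57 | 50, 40 | | | |
| $v'=9$ | 68 | 61 | 54, 44 | | |
| $v'=10$ | | 72 | 65, 55 | 58, 48, 38 | |
| $v'=11$ | | 83 | 76, 66 | 69, 59, 49 | 62, 52, 42, 32 |

Every entry exceeds $74-52$, so (6.2) forces $\mu=0$. Comparing the two tables leaves only
$$m=0,\qquad(\lambda,u,v,w,z)=(22,16,8,4,1).$$

In this case $G$ is semiample and big. Take a smooth connected $D\in|NG|$ for a suitable $N>0$. Then
$$(H-2G)H^2D=0,\qquad(H-2G)^2HD=0.$$
By the Hodge index theorem on the threefold $D$, the class $(H-2G)|_D$ is numerically trivial. But $(H-2G)G^2D=2N\ne0$. This contradiction finishes the proof. ∎

## 7. Infinitely many lines through a general point

**Proposition 7.1.** *If infinitely many lines pass through $x$, then $X$ is as in one of rows 6–8 or 10–13.*

*Proof.* Now $X$ is covered by lines with $-Kl\ge3$. So $p=0$ and $K+3H$ is not big. Thus $X$ is on the adjunction list of §2. It is not a linear space or a quadric, because $\dim\operatorname{Sec}X=9$.

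**Scrolls over curves.** The base has genus $\eta$. With $F$ the class of a fibre,
$$c(T_X)=\bigl(1+2(1-\eta)F\bigr)\bigl((1+H)^4-\lambda F(1+H)^3\bigr).$$
By (5.3),
$$(\delta_8,\delta_9,\delta_{10})=(256,512,1024)-\lambda(20,48,90)-(1-\eta)(18,92,352).\tag{7.1}$$

We can now exclude $\eta=1$ for the whole list. Every variety on the list with $\chi(\mathcal O_X)=0$ is irregular, so has $g\ge1$. By (5.1), $g=1-a$. Hence $g=1$ and $\lambda=11$, and $X$ is an elliptic scroll. But then (7.1) gives $\delta_9=-16$.

So $\eta=0$ and $g=\lambda-7+\varepsilon$. Scrolls over $\mathbb P^1$ give rows 6 and 10. A del Pezzo fourfold would have degree $8-\varepsilon>6$, so none occurs.

**Quadric fibrations.** Here $X$ is a divisor of class $2H+bF$ in $\mathbb P_{\mathbb P^1}(\mathcal E)$, where $\mathcal E$ has rank $5$. Since $\chi(\mathcal E)=P(1)$, its degree is $e=6-\varepsilon$. We have $\lambda=2e+b$ and
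$$c(T_X)=\frac{(1+2F)\bigl((1+H)^5-eF(1+H)^4\bigr)}{1+2H+bF}.$$
This gives
$$(\gamma_1,\gamma_2,\gamma_3,\gamma_4)=(4e+b+4,\ 4e+2b+12,\ 16-2b,\ 2e+5b+8),$$
$$(\delta_8,\delta_9,\delta_{10})=(224-28e-9b,\ 364-56e-14b,\ 504-84e-14b).\tag{7.2}$$

For $e=6$ we get $\Delta=-14b$. For $e=5$ we get $\Delta-\delta_8=-5b$. In both cases (5.4) gives $b<0$. The discriminant of the fibration has degree $2e+5b\ge0$, so $b\in\{-1,-2\}$.

A summand of $\mathcal E$ of degree $j\le0$ would give a section of $H$-degree $j$ and intersection number $2j+b<0$ with $X$. That section would lie in $X$, contradicting the ampleness of $H$. So $\mathcal E$ is $\mathcal O(1)^5$ or $\mathcal O(1)^4\oplus\mathcal O(2)$. We obtain rows 7, 8, 11 and 12.

**Scrolls over surfaces.** Let $X=\mathbb P_T(\mathcal E)$. Put $e_i=c_i(\mathcal E)$, $\beta=K_Te_1$ and $\tau=c_2(T)$. Since $\eta=0$, we have $K_T^2=12-\tau$ and $\tau=2+b_2(T)\ge3$. Also
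$$\lambda=e_1^2-e_2=17-a+4\varepsilon,\qquad e_1^2+\beta=2g-2=18-2a+10\varepsilon.$$
Expanding $c(T_X)=c(T_T)\bigl((1+H)^3-e_1(1+H)^2+e_2(1+H)\bigr)$ gives
$$\gamma_1=33-a+2\varepsilon,\quad\gamma_2=16-2\varepsilon-\beta+\tau,\quad\gamma_3=3\tau-\beta,\quad\gamma_4=3\tau,\quad c_1c_3=36+6\tau.$$
So (5.3)–(5.5) become
$$\begin{aligned}d\Delta&=174+2a+30\varepsilon+8\beta-10\tau,\\\Delta&=809-25a+180\varepsilon+35\beta-56\tau,\\\theta&=141-5a+44\varepsilon+6\beta-10\tau.\end{aligned}$$

If $d=1$, these yield $785-27a+27\beta=46\tau$ and $87-3a+3\beta=5\tau$. Hence $\tau=2$, which is impossible.

If $d\ge2$, elimination gives
$$2\beta=d\Delta-33-7a-\theta,\qquad10\tau=42-26a+3d\Delta-4\theta,$$
$$(7d-10)\Delta=37+19a-49\theta.$$
Here $0\le a\le10$, since $g=10-a$. The last equation contradicts (2.1) when $d\ge4$. The remaining solutions are
$$(d,a,\Delta,\beta,\tau)=(3,5,12,-16,2),\quad(2,8,35,-10,4),\quad(2,4,16,-15,3).$$
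The first has $\tau<3$. The second has $(K_T+e_1)^2=0$, contrary to ampleness. In the third, $b_2(T)=1$ and $\beta<0$. So $T=\mathbb P^2$, $e_1=5$, $e_2=12$, $\lambda=13$ and $g=6$.

It remains to obtain (1.1). Let $C\subset\mathbb P^7$ be a general curve section. Its canonical bundle is the pull-back of $\mathcal O_{\mathbb P^2}(2)$. If $H^0(\mathcal E(-2))\ne0$, then $H|_C\sim K_C+D$ with $D$ effective of degree $3$. By Riemann–Roch, $D$ spans a trisecant line. This is impossible because $C$ is cut out by quadrics. So $H^0(\mathcal E(-2))=0$.

Ampleness gives $H^2(\mathcal E(j))=0$ for $j\ge-3$. Riemann–Roch gives $\chi(\mathcal E(j))=3,-2,-4$ for $j=-1,-2,-3$. Hence $h^1(\mathcal E(-2))=2$ and $h^1(\mathcal E(-3))=4$.

Since $\mathcal E$ is ample on each line, every nonzero linear form induces a surjection $H^1(\mathcal E(-2))\to H^1(\mathcal E(-1))$. A $1\times2$ or $2\times2$ matrix of linear forms on a projective plane drops rank somewhere. So $H^1(\mathcal E(-1))=0$ and $h^0(\mathcal E(-1))=3$. Beilinson's theorem now gives
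$$0\to\mathcal O(-1)^4\to\mathcal O^3\oplus\Omega_{\mathbb P^2}(1)^2\to\mathcal E(-1)\to0.$$
Twisting by $\mathcal O(1)$ gives (1.1). This is row 13. ∎

## 8. Existence

**Lemma 8.1.** *Let a smooth connected fourfold $X\subset\mathbb P^{10}$ be the base scheme of a quadratic map $\varphi$ that is birational onto its image $Z_0$. Suppose that $Y\to Z_0$ contracts a divisor, and that $\delta_9=d\delta_{10}$ and $\delta_8\ne d^2\delta_{10}$ for an integer $d$. Suppose also that either*

1. *$Z_0$ is projectively normal, or*
2. *$Z_0$ is arithmetically Gorenstein with $\omega_{Z_0}=\mathcal O(-d-5)$.*

*Then $\varphi$ is special of type $(2,d)$.*

*Proof.* Let $Z$ be the normalization of $Z_0$. Since $Y$ is Fano of Picard number two, $Y\to Z$ is a Mori contraction whose exceptional locus is a prime divisor $\Sigma$.

As $\Sigma L^9=0$, the class of $\Sigma$ is a multiple of $dL-H$. Then $\Sigma^2L^8\ne0$, so the image $B$ of $\Sigma$ has dimension $8$. By the result on contractions in §2, $Z$ is smooth at a general point of $B$, and $\Sigma$ has degree $-1$ on a general fibre. Hence $\Sigma\sim dL-H$.

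It follows that $\operatorname{Cl}Z=\operatorname{Pic}Y/\mathbb Z\Sigma$ is generated by $\mathcal O_Z(1)$. So $Z$ is locally factorial, with $\omega_Z=\mathcal O(-d-5)$. In case (2), the conductor divisor of $Z\to Z_0$ is therefore zero. Then $Z_0$ is normal by Serre's criterion, and (1) holds.

Finally, $H\sim dL-\Sigma$ shows that $\varphi^{-1}$ is given by sections of $\mathcal O_Z(d)$ with base locus $B$. They lift to the ambient space by (1). ∎

### The base locus in row 13

Let $\mathbb P^{14}$ be the space of pairs $(M,N)$ of matrices of sizes $3\times3$ and $2\times3$. Define
$$\psi(M,N)=(\operatorname{adj}M,\ NM).$$
Then $\psi^2(M,N)=\det M\cdot(M,N)$, so $\psi$ is a quadratic Cremona involution. Restricting such a map is suggested by [S2], where a threefold scroll arises from a quadro-quadric transformation of $\mathbb P^{11}$.

The base scheme $X_0$ of $\psi$ is supported on the pairs with $M=xy^t$ and $Nx=0$ for some $[x]\in\mathbb P^2$. So its support is the image of the eightfold
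$$\mathbb P_{\mathbb P^2}(\mathcal V),\qquad\mathcal V=\mathcal O(1)^3\oplus T_{\mathbb P^2}(-1)^2.$$
Outside the threefold $\{M=0,\ \operatorname{rk}N=1\}$, the point $[x]$ is determined and $X_0$ is smooth:

- Where $M\ne0$, the equations $Nx=0$ cut the smooth rank-one locus transversally.
- Where $\operatorname{rk}N=2$, the six equations $NM=0$ define a smooth scheme, on which $\operatorname{adj}M$ vanishes.

A general $\mathbb P^{10}$ misses that threefold. Four general sections of the globally generated rank $7$ bundle $\mathcal V$ are everywhere independent. Hence $X_0\cap\mathbb P^{10}$ is a smooth fourfold $\mathbb P(\mathcal E_0)$ as in (1.1).

### Rows 6, 9, 13 and 14

Consider the following birational maps $\mathbb P^{10+j}\dashrightarrow Z_1$. All but the third are classical; see [Z, Chapter III], [FH] and [ES].

| row | base locus | $j$ | $Z_1$ | $\deg Z_1$ | $d$ |
|---|---|---|---|---|---|
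| 6 | $\mathbb P^1\times\mathbb P^5$ | 2 | $\mathbb G(1,7)$ | 132 | 1 |
| 9 | $\mathbb S^{10}$ | 6 | Cayley plane in $\mathbb P^{26}$ | 78 | 1 |
| 13 | $X_0$ | 4 | $\mathbb P^{14}$ | 1 | 2 |
| 14 | $\mathbb G(1,5)$ | 4 | $\mathbb P^{14}$ | 1 | 2 |

The base loci $B$ of the inverses are $\mathbb G(1,5)$, $Q^8$, $X_0$ and $\mathbb G(1,5)$ respectively. Each has dimension $8$.

Restrict to a general $\mathbb P^{10}$. The corresponding $j$ general members of the inverse system meet in a ten-dimensional complete intersection in $Z_1$. It is arithmetically Cohen–Macaulay, and it is smooth outside $B$ by Bertini's theorem. So it is projectively normal and irreducible, and it equals the image $Z_0$.

We get $\delta_{10}=d^j\deg Z_1$. Since $B$ has codimension exactly two in $Z_0$, we also get $\delta_9=d\delta_{10}$ and $\delta_8<d^2\delta_{10}$. A hyperplane (if $d=1$) or a cubic (if $d=2$) is contracted into $B$. Lemma 8.1 applies.

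The numbers $\delta_i$ are constant in smooth families. So this also computes $d$ and $\Delta$ for all members of rows 9 and 14.

### Rows 10, 11 and 12

Take $X$ general. Its secant variety has dimension $9$. This is classical for the scroll. The other two are general hyperplane sections of the Edge varieties of bidegrees $(0,2)$ and $(1,2)$ in $\mathbb P^1\times\mathbb P^5$, which have one apparent double point [CMR].

In each case $X$ is linearly normal, $h^1(\mathcal O_X)=0$ and $\lambda\le2\operatorname{codim}X-1$. By [S1, Facts 1.5 and 1.6], such a variety is cut out by quadrics, and the closures of the fibres of $\varphi$ are linear. By (7.1) and (7.2), the triples $(\delta_8,\delta_9,\delta_{10})$ are
$$(98,84,42),\qquad(74,56,28),\qquad(65,42,14).$$
Since $\delta_{10}>0$, the map $\varphi$ is birational onto its image.

In row 10 the quadrics are the minors of a $2\times7$ matrix, so $Z_0=\mathbb G(1,6)$.

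In rows 11 and 12 they are the $15$ minors of the $2\times6$ matrix defining $S$, together with $1-b$ further quadrics. So $Z_0$ lies in the cone over $\mathbb G(1,5)$ with vertex $\mathbb P^{-b}$. This cone has dimension $9-b$, degree $14$ and canonical sheaf $\mathcal O(b-7)$. Its coordinate ring is factorial and Gorenstein.

For $b=-1$, the image $Z_0$ is the whole cone. For $b=-2$, it is a divisor of degree $28$, hence a quadric section. Lemma 8.1(2) applies in both cases.

### Rows 7 and 8

These are Edge varieties, so $\operatorname{Sec}X=\mathbb P^9$, and this hyperplane is contracted. The map $\varphi$ is birational, with a linear projection as inverse. By (7.2), the triples $(\delta_8,\delta_9,\delta_{10})$ are $(102,112,112)$ and $(93,98,98)$. It remains to prove that $Z_0$ is projectively normal.

View $\mathbb P^9$ as the space of $2\times5$ matrices $A$, with rows $A_1,A_2$. On $\mathbb P^{10}\setminus\mathbb P^9$, the map $\varphi$ is given by the $2\times2$ minors of $(I\,|\,A)$ and a vector $\xi(A)$ of three or two further quadrics.

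Let $\mathrm{GL}_2$ act on triples $(J,A,\xi)$, where $J$ is a $2\times2$ matrix, by
$$\sigma(J,A,\xi)=(\sigma J,\ \sigma A,\ \det\sigma\cdot\xi).$$
It suffices to find a normal, connected, $\mathrm{GL}_2$-stable closed subscheme $\widehat Z$ whose slice $J=I$ is the graph of $\xi(A)$. Indeed, $\mathbb C[\widehat Z]^{\mathrm{SL}_2}$ is then a normal domain. By the first fundamental theorem of invariant theory, it is generated by $\xi$ and the minors of $(J\,|\,A)$. So it is the homogeneous coordinate ring of $Z_0$. Both schemes below are weighted cones, hence connected.

*Row 7.* Let $q$ be a nondegenerate symmetric form on $\mathbb C^5$. Then $\xi(A)$ is the Gram matrix $\Gamma(A)=(q(A_i,A_j))$. For symmetric $2\times2$ matrices $\xi,\Gamma$, consider
$$J\xi=\Gamma\,(\operatorname{adj}J)^t,\qquad\det\xi=\det\Gamma.$$
In the ten entries of $(J,\Gamma,\xi)$, these five equations are the Plücker equations of $\mathbb G(1,4)$, after a linear change of coordinates. So they define a normal variety.

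Let $\widehat Z$ be its pull-back under $\Gamma=\Gamma(A)$. The Gram map $\mathbb C^{10}\to\mathbb C^3$ is flat. Its fibres are seven-dimensional complete intersections, singular only where $\operatorname{rk}A\le1$, hence in dimension at most five. So the fibres are normal, and therefore $\widehat Z$ is normal.

*Row 8.* Let $q_1,q_2$ define a smooth quartic del Pezzo surface in $\mathbb P^4$. Take $\xi_i(A)=q_1(A_2,A_i)-q_2(A_1,A_i)$. At a point $A_1=sy$, $A_2=ty$ of the Segre variety, $\xi=(s,t)\,(tq_1(y)-sq_2(y))$. So these quadrics cut out a smooth divisor of type $(1,2)$.

Put $\Phi_{ij}=(q_1(A_i,A_j),q_2(A_i,A_j))$, and let $J_1,J_2$ be the rows of $J$. Define $\widehat Z$ by
$$J_i\cdot\xi=J_1\cdot\Phi_{2i}-J_2\cdot\Phi_{1i}\qquad(i=1,2).$$
These equations are linear in $J$, with $2\times4$ coefficient matrix
$$\begin{pmatrix}\xi-\Phi_{12}&\Phi_{11}\\-\Phi_{22}&\xi+\Phi_{12}\end{pmatrix}.$$

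The del Pezzo surface contains finitely many lines, so this matrix vanishes on a four-dimensional subset of the $(A,\xi)$-space $\mathbb C^{12}$. Its weighted homogeneous entries therefore define a flat map $\mathbb C^{12}\to\mathbb C^8$.

Consequently, the parts of $\widehat Z$ where the matrix has rank $2$, $1$ and $0$ have dimensions $14$, $12$ and $8$. The first part is smooth. So $\widehat Z$ is a complete intersection that is smooth in codimension one, and hence it is normal.

Together with Propositions 6.1 and 7.1, this proves Theorem 1. ∎

## 9. Proofs of Corollary 2 and Theorem 3

*Proof of Corollary 2.* For a special Cremona transformation of $\mathbb P^n$ of type $(2,d)$ with $r$-dimensional base locus, one has $(2d-1)r=d(n-3)+2$; see [ES] or [S1, §1]. For $n=10$ this reads $(2d-1)(2r-7)=11$. Since $r\le8$, it forces $r=4$ and $d=6$. Both assertions now follow because row 4 is the only row of Theorem 1 with $a=0$. ∎

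*Proof of Theorem 3.* Embed $\mathbb P^9$ as a hyperplane of $\mathbb P^{10}$. By Propositions 6.1 and 7.1, it suffices to verify (H) with $d=1$.

The quadrics through $X$ define a map birational onto its image. Put $\Sigma=\operatorname{Bl}_X\mathbb P^9\sim L-H$. This divisor is covered by strict transforms $\ell$ of secant lines, with $L\ell=0$ and $\Sigma\ell=-1$. So $\Sigma$ is the exceptional locus of $\pi'$. By the result on contractions in §2, it remains to show that a general $\ell$ is a whole fibre.

Let $\mathcal L\to U$ be the family of these curves over a small affine open set $U\subset X^{[2]}$. The map $\mathcal L\to\Sigma$ is birational because $X$ has one apparent double point. A general $\ell$ is free in $\Sigma$ and has $-K_\Sigma\ell=2$, so its normal bundle is trivial. After shrinking $U$, the map $\mathcal L\to\Sigma$ is therefore étale, and hence an open immersion.

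Let $C\ne\ell$ be an irreducible curve in $\Sigma$ meeting a member $\ell$ of this family. Choose a divisor of $U$ through $[\ell]$ that does not contain the image of $C\cap\mathcal L$. The closure $D\subset\Sigma$ of its preimage has $DC>0$ and $D\ell=0$.

Since $\operatorname{Pic}\Sigma=\mathbb ZH\oplus\mathbb ZL$, the class of $D$ is a multiple of $L$. Hence $LC\ne0$, and $C$ is not contracted. The fibres of $\pi'$ are connected, so $\ell$ is a whole fibre. ∎

## References

- [An] T. Ando, *On extremal rays of the higher dimensional varieties*, Invent. Math. 81 (1985).
- [AS] A. Alzati, J. C. Sierra, *Quadro-quadric special birational transformations of projective spaces*, arXiv:1302.5004.
- [AW] M. Andreatta, J. A. Wiśniewski, *A view on contractions of higher dimensional varieties*, Proc. Sympos. Pure Math. 62, Part 1 (1997).
- [BS] M. Beltrametti, A. J. Sommese, *The Adjunction Theory of Complex Projective Varieties*, de Gruyter, 1995.
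- [CK] B. Crauder, S. Katz, *Cremona transformations with smooth irreducible fundamental locus*, Amer. J. Math. 111 (1989).
- [CMR] C. Ciliberto, M. Mella, F. Russo, *Varieties with one apparent double point*, J. Algebraic Geom. 13 (2004).
- [ES] L. Ein, N. Shepherd-Barron, *Some special Cremona transformations*, Amer. J. Math. 111 (1989).
- [F] T. Fujita, *Classification Theories of Polarized Varieties*, Cambridge University Press, 1990.
- [FH] B. Fu, J.-M. Hwang, *Special birational transformations of type (2,1)*, J. Algebraic Geom. 27 (2018).
- [I] P. Ionescu, *Generalized adjunction and applications*, Math. Proc. Cambridge Philos. Soc. 99 (1986).
- [La] R. Lazarsfeld, *Positivity in Algebraic Geometry I*, Springer, 2004.
- [Li] Q. Li, *Quadro-quadric special birational transformations from projective spaces to smooth complete intersections*, arXiv:1503.03385.
- [MR] M. Mella, F. Russo, *Special Cremona transformations whose base locus has dimension at most three*, preprint.
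- [Mu] S. Mukai, *Biregular classification of Fano 3-folds and Fano manifolds of coindex 3*, Proc. Nat. Acad. Sci. USA 86 (1989).
- [S1] G. Staglianò, *On special quadratic birational transformations whose base locus has dimension at most three*, arXiv:1205.5523.
- [S2] G. Staglianò, *Examples of special quadratic birational transformations into complete intersections of quadrics*, arXiv:1411.1227.
- [S3] G. Staglianò, *Special cubic birational transformations of projective spaces*, arXiv:1901.01203.
- [W] J. A. Wiśniewski, *Fano 4-folds of index 2 with $b_2\ge2$. A contribution to Mukai classification*, Bull. Polish Acad. Sci. Math. 38 (1990).
- [Z] F. L. Zak, *Tangents and Secants of Algebraic Varieties*, American Mathematical Society, 1993.
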